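\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\pr}{pr}

\title{Parallel and Almost Parallel Connections Over Riemannian Manifolds}
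\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To every connected Riemannian manifold $M$ we attach a group $\Pi(M)$ whose representations classify the connections with parallel curvature over $M$, for all structure groups, and we compute its Lie algebra. We then ask when a metric connection with $\|\nabla R^E\|\le\eps$ must lie within $C\eps$ of one with parallel curvature, with no bound on the rank or on the curvature itself. On the universal cover of a closed manifold, this holds exactly when the deck group is hyperbolic and $\Pi(M)$ is a compact Lie group. In particular it holds on all compact simply connected symmetric spaces.
\end{abstract}

\maketitle
\setcounter{section}{1}

We study bundles whose curvature is parallel, or nearly so. Let $M=G/H$ be a simply connected symmetric space with no $\R^2$ factor, written in the canonical way with $G$ simply connected. Guijarro, Sadun and Walschap \cite{GSW} proved that the Riemannian vector bundles over $M$ with parallel curvature are the bundles $G\times_\rho\R^k$, where $\rho$ is a representation of $H$. We strengthen their theorem in two ways. First we remove the hypotheses on the base and on the structure group. Then we replace the equation $\nabla R^E=0$ by an inequality, and determine exactly which universal covers of closed manifolds allow this. That class contains all simply connected symmetric spaces.

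As in \cite{GSW}, a connection on a vector bundle or principal bundle is called \emph{parallel} if its curvature has zero covariant derivative. Endomorphisms of the fibers are always measured in the operator norm, and the norm of a tensor field is the supremum over unit tangent vectors.

\begin{definition}
A Riemannian manifold $M$ is \emph{stable} if there are constants $\eps_0,C>0$ with the following property. Let $E\to M$ be a Riemannian or Hermitian vector bundle of any rank, with a metric connection $\nabla$ such that $\|\nabla R^E\|\le\eps_0$. Then $E$ has a parallel metric connection $\nabla'$, with curvature $R'$, such that
\begin{equation}\label{stable}
\|\nabla-\nabla'\|+\|R^E-R'\|\le C\,\|\nabla R^E\|.
\end{equation}
\end{definition}

Fix a point $p$ of a connected Riemannian manifold $M$. We will define a Lie algebra $\fu$, a quotient of $\Lambda^2(M_p)$, and a group $\Pi=\Pi(M)$ with an exact sequence
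\begin{equation}\label{exact}
\pi_2(M)\overset{w}{\longrightarrow}U\longrightarrow\Pi\longrightarrow\pi_1(M)\longrightarrow1 .
\end{equation}
Here $U$ is the simply connected Lie group with Lie algebra $\fu$. The image of $w$ is central. When it is discrete, $\Pi$ is a Lie group with Lie algebra $\fu$, and we call $\Pi$ a Lie group only in that case. A \emph{representation} of $\Pi$ in a Lie group $K$ is a homomorphism whose pullback to $U$ is smooth.

Write $M_p=V_0\oplus V_1\oplus\dots\oplus V_l$, where the restricted holonomy group acts trivially on $V_0$, and irreducibly and nontrivially on the other summands. Its Lie algebra splits as $\fh_1\oplus\dots\oplus\fh_l$ with $\fh_i\subset\so(V_i)$. We call $V_i$ \emph{symmetric} if its component of the curvature tensor is parallel on the universal cover. The words K\"ahler, hyperk\"ahler and quaternion-K\"ahler refer to $\fh_i$, except that in dimension four the last means, as usual, Einstein and half conformally flat. In \S4 we prove:

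\begin{theorem}\label{algebra}
The Lie algebra $\fu$ is isomorphic to $\Lambda^2V_0\oplus\fu_1\oplus\dots\oplus\fu_l$, with $\Lambda^2V_0$ abelian. If $V_i$ is symmetric, then $\fu_i\cong\fh_i$. If it is not, then
\[
\fu_i\cong\begin{cases}
\fsp(1)&\text{if $V_i$ is quaternion-K\"ahler with nonzero scalar curvature},\\
\R^3&\text{if $V_i$ is hyperk\"ahler},\\
\R&\text{if $V_i$ is K\"ahler but not hyperk\"ahler},\\
0&\text{otherwise}.
\end{cases}
\]
\end{theorem}

\begin{main}
Let $M$ be a connected Riemannian manifold.
\begin{enumerate}
\item For every Lie group $K$, holonomy gives a bijection between isomorphism classes of principal $K$-bundles over $M$ with parallel connection and conjugacy classes of representations $\Pi(M)\to K$.
\item Suppose that $M$ is the universal cover of a closed Riemannian manifold with fundamental group $\Gamma$. Then $M$ is stable if and only if $\Gamma$ is word-hyperbolic (possibly finite) and $\Pi(M)$ is a compact Lie group.
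\end{enumerate}
\end{main}

Part (1) does not require completeness. In fact we prove it for any torsion-free connection on $TM$, so it covers pseudo-Riemannian bases as well.

In the next statement $G/H$ is a simply connected symmetric space with no flat factor, and $G$ is the universal cover of its connected isometry group. We write $\mathcal N_n$ for the free two-step nilpotent Lie group on $\R^n$, which is a principal $\Lambda^2\R^n$-bundle over $\R^n$.

\begin{corollary}\label{cor1}
If $M=\R^n\times G/H$, then $\Pi(M)=\Lambda^2\R^n\times H$. Every parallel connection over $M$, with any structure group, is associated to the canonical connection on $\mathcal N_n\times G\to M$.
\end{corollary}

The theorem of \cite{GSW} is the case $n\le1$, $K=SO(k)$.

\begin{corollary}\label{cor2}
A simply connected symmetric space is stable if and only if it is $M_c\times X$, where $M_c$ is compact and $X$ is a point, a line, a real hyperbolic space of dimension at least three, a quaternionic hyperbolic space, or the Cayley hyperbolic plane. Over such a space, every bundle with $\|\nabla R^E\|\le\eps_0$ is homogeneous, and \eqref{stable} holds with $\nabla'$ a canonical connection.
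\end{corollary}

Several earlier results are close to part (1). Bazdar and Teleman \cite{BT} showed that parallel connections with compact structure group over simply connected symmetric spaces are symmetric, flat factors being allowed. Cleyton, Moroianu and Semmelmann \cite{CMS} classified locally their parallel $\mathfrak g$-structures, which are parallel connections subject to further metric conditions. The geometries listed in Theorem \ref{algebra} already occur there. For a closed oriented surface, $\Pi$ is the central extension of Atiyah and Bott \cite{AB}, which Morrison \cite{Mo} described in terms of loops. Our passage from $\fu$ to $\Pi$ is an instance of the integration of a transitive Lie algebroid by paths; see \cite{CF}.

Part (2) is the more substantial statement, and we know of no earlier version of it, even for spheres. Over round spheres, Tapp \cite{T} weakened $\nabla R^E=0$ to the vanishing of certain components. When the curvature \emph{itself} is small, rank-independent results on closed simply connected manifolds are known; see \cite{Li}. We do not treat stability of manifolds that are not simply connected, and we do not compute $\eps_0$.

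The simplest unstable space is the plane. A line bundle over $\R^2$ with curvature $i\eps x\,dx\wedge dy$ has $\|\nabla R^E\|=\eps$, yet its curvature is unbounded. Closed manifolds can be unstable too. Suppose that the parallel two-forms are the multiples of a K\"ahler form, and that no nonzero multiple is integral. Large multiples still come arbitrarily close to integral classes. These classes give line bundles with almost parallel connections but no parallel ones.

The proofs begin with the identity
\begin{equation}\label{ricci}
[R^E(a),R^E(b)]=R^E(R^M(a)b),\qquad a,b\in\Lambda^2(M_p),
\end{equation}
which holds for parallel connections \cite[Lemma 2.1]{GSW}. We take $\fu=\Lambda^2(M_p)/N$ to be the largest quotient on which the right side defines a parallel Lie bracket. When $\nabla R^E$ is only small, \eqref{ricci} is unavailable, since its error involves $\nabla^2R^E$. Compactness arguments are also unavailable, since neither the rank nor $R^E$ is bounded. Instead we construct families of loops along which the holonomy follows a prescribed one-parameter group, and use them to show that $R^E$ is small on $N$. Averaging over $\Pi$ then gives a parallel model on each ball, and hyperbolicity lets us glue the models without accumulating errors.

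We construct $\fu$ in \S2, and prove part (1) in \S3. Theorem \ref{algebra} is proved in \S4. The local estimates occupy \S5, and part (2) is proved in \S6. The corollaries and some examples are in \S7.

\section{The local structure of parallel connections}

In this section and the next, $M$ is a connected manifold with a torsion-free connection. Paths are smooth, parametrized by $[0,1]$, and constant near their ends. The product $cc'$ runs through $c'$ first. Parallel translation along $c$ is written $\tau_c$ in tensor bundles and $\tau^E_c$ in a bundle $E$. Our sign convention is $R^E(X\wedge Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Put $\Lambda=\Lambda^2(M_p)$.

A \emph{family} $c=(c_x)_{x\in\Sigma}$ is a smooth family of paths starting at $p$, parametrized by a manifold $\Sigma$. Let $\tau_t$ be translation along $c_x|_{[0,t]}$, and define a $\Lambda$-valued one-form on $\Sigma$ by
\[
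\beta^c(v)=\int_0^1\tau_t^{-1}(\partial_tc\wedge\partial_vc)\,dt .
\]
If $c,c'$ are families and $\gamma$ is a family of loops, with $c'=c\gamma$ or $\gamma=c^{-1}c'$, then splitting the integral gives
\begin{equation}\label{concat}
\beta^{c'}=\beta^\gamma+\tau_\gamma^{-1}\beta^c .
\end{equation}
For any connection on a vector bundle $E$, integrating $\nabla_t\nabla_v\tau^E_t=R^E(\partial_tc\wedge\partial_vc)\tau_t^E$ gives the standard formula
\begin{equation}\label{var}
(\tau^E_c)^{-1}\nabla_v\tau^E_c=\int_0^1(\tau^E_t)^{-1}R^E(\partial_tc\wedge\partial_vc)\,\tau^E_t\,dt .
\end{equation}
On a principal bundle $P$ with a point $b_0$ over $p$, the same formula computes the pullback of the connection form under $x\mapsto\tau^P_{c_x}b_0$.

For a path $c$ from $p$ and $a\in\Lambda$, put $R_c(a)=\tau_c^{-1}R^M(\tau_ca)\tau_c$, and let $R=R^M_p$. By the Ambrose--Singer theorem the $R_c(a)$ span the holonomy algebra $\fh$, which acts on $\Lambda$. Define
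\[
\fn=\operatorname{span}\{R_c(a)-R(a)\},\qquad
N=\fn\Lambda+\operatorname{span}\{R(a)a\},\qquad \fu=\Lambda/N,
\]
where the spans are over all $c$ and $a$. The class of $a$ in $\fu$ is written $\bar a$.

\begin{lemma}\label{lie}
The spaces $\fn$ and $N$ are invariant under the holonomy group. The formula $[\bar a,\bar b]=\overline{R_c(a)b}$ defines a Lie bracket on $\fu$ that is independent of $c$ and invariant under the holonomy group.
\end{lemma}

\begin{proof}
For a loop $\gamma$ we have
\begin{equation}\label{equiv}
\tau_\gamma^{-1}R_c(a)\tau_\gamma=R_{c\gamma}(\tau_\gamma^{-1}a).
\end{equation}
So $\fn$ is invariant, and in particular is an ideal of $\fh$. Modulo $\fn\Lambda$, the product $R_c(a)b$ is independent of $c$, and hence equivariant by \eqref{equiv}. Thus $N$ is invariant, and the class of $R(a)b$ depends on $b$ only through $\bar b$. This class is skew in $a$ and $b$ by the definition of $N$, so the bracket is well defined. It is invariant, so $\fh$ acts by derivations. Since $R(a)$ acts as $\ad\bar a$, this is the Jacobi identity.
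\end{proof}

\begin{lemma}\label{hom}
Let $P$ be a principal $K$-bundle with parallel connection, and let $f:\Lambda\to\mathfrak k$ be its curvature at $b_0$. Then $f(N)=0$, and $f$ induces a Lie algebra homomorphism $\fu\to\mathfrak k$.
\end{lemma}

\begin{proof}
A parallel section of $\Hom(\Lambda^2TM,\ad P)$ is annihilated by the curvature of that bundle. This gives \eqref{ricci} at each point. Translating it back along $c$, we get $[f(a),f(b)]=f(R_c(a)b)$. The left side is independent of $c$ and vanishes for $a=b$.
\end{proof}

By Lemma \ref{lie}, $\fu$ extends to a bundle of Lie algebras $\fu M$, a quotient of $\Lambda^2TM$. The projection $\Theta:\Lambda^2TM\to\fu M$ is a parallel two-form, and the curvature of $\fu M$ is $\ad\Theta$.

\begin{lemma}\label{mc}
Let $c$ be a family with endpoint map $q:\Sigma\to M$. In the trivialization of $q^*\fu M$ given by $\tau_c$, the connection form is $\ad\bar\beta^c$, and
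\[
q^*\Theta=d\bar\beta^c+\tfrac12[\bar\beta^c\wedge\bar\beta^c].
\]
\end{lemma}

\begin{proof}
Trivialize the pullback of $\fu M$ to $\Sigma\times[0,1]$ by $\tau_t$. Write the pullback of $\Theta$ as $dt\wedge\theta_t+\Theta_t$, with $\theta_t,\Theta_t$ forms on $\Sigma$, and put $\bar\beta_t=\int_0^t\theta_{t'}\,dt'$. Then $\bar\beta_1=\bar\beta^c$, and by \eqref{var} the connection form is $\ad\bar\beta_t$. Since $\Theta$ is parallel and there is no torsion, $d^\nabla\Theta=0$. The $dt$-component of this equation is
\[
\partial_t\Theta_t=d\theta_t+[\bar\beta_t\wedge\theta_t]
=\partial_t\bigl(d\bar\beta_t+\tfrac12[\bar\beta_t\wedge\bar\beta_t]\bigr).
\]
Now integrate from $t=0$, where $\Theta_t$ and $\bar\beta_t$ vanish.
\end{proof}

\section{The global structure of parallel connections}

Given a homotopy $(\gamma_s)_{0\le s\le1}$ of loops at $p$, solve $w_s^{-1}\partial_sw_s=\bar\beta^\gamma(\partial_s)$ in $U$ with $w_0=1$, and put $w=w_1$. This element is multiplicative under composition of homotopies. It equals $1$ for reparametrizations and for the retraction of $c^{-1}c$ along itself, since then $\beta=0$. The holonomy group acts on $U$ by automorphisms, and Lemma \ref{mc} gives
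\begin{equation}\label{adw}
\tau_{\gamma_1}(u)=\tau_{\gamma_0}(wuw^{-1}),\qquad u\in U.
\end{equation}
The same lemma shows that $\bar\beta^\gamma$ satisfies the Maurer--Cartan equation for every family of loops. Therefore $w$ is unchanged when the homotopy is deformed with $\gamma_0,\gamma_1$ fixed. In particular we obtain a homomorphism $w:\pi_2(M)\to U$. Its image $Z$ is central by \eqref{adw}.

Define $\Pi$ to be the set of pairs $(\gamma,u)$, with $\gamma$ a loop at $p$ and $u\in U$, modulo the relations $(\gamma_1,u)\sim(\gamma_0,wu)$ for all homotopies. Multiply classes by
\[
[\gamma,u]\,[\sigma,v]=[\gamma\sigma,\tau_\sigma^{-1}(u)v].
\]
By \eqref{concat}, a homotopy of $\gamma$ with invariant $w$ gives one of $\gamma\sigma$ with invariant $\tau_\sigma^{-1}(w)$, while a homotopy of $\sigma$ gives one of $\gamma\sigma$ with the same invariant. Together with \eqref{adw}, this shows that the product is well defined. The group axioms follow from the homotopies with $\beta=0$ just mentioned. The sequence \eqref{exact} is exact by the definition of $\sim$. We abbreviate $[\gamma,1]$ to $[\gamma]$.

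\begin{theorem}\label{class}
Part {\rm(1)} of the Main Theorem holds for every connected manifold with a torsion-free connection.
\end{theorem}

\begin{proof}
Let $P$ have a parallel connection, and define $h(\gamma)\in K$ by $\tau^P_\gamma b_0=b_0h(\gamma)$. The homomorphism of Lemma \ref{hom} integrates to $\varphi:U\to K$. Since the curvature is parallel, $h(\gamma)\varphi(u)h(\gamma)^{-1}=\varphi(\tau_\gamma u)$. For the same reason, \eqref{var} reads $h^{-1}\partial_sh=f(\beta^\gamma(\partial_s))$ along a homotopy, so $h(\gamma_1)=h(\gamma_0)\varphi(w)$. Hence
\[
\rho[\gamma,u]=h(\gamma)\varphi(u)
\]
is a representation. Changing $b_0$ conjugates it. Two connections with the same holonomy around all loops at $p$ are identified by parallel translation, so the correspondence is injective.

Conversely, let $\rho$ be a representation, with derivative $\hat\rho:\fu\to\mathfrak k$. Then $\Ad(\rho[\gamma])\hat\rho=\hat\rho\,\tau_\gamma$. Let $P$ be the set of pairs $(c,k)$, with $c$ a path from $p$ and $k\in K$, modulo $(c',k)\sim(c,\rho[c^{-1}c']k)$ when $c(1)=c'(1)$. Write $\hat c$ for the class of $(c,1)$.

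Suppose that $c,c'$ are families with the same endpoint map. Put $\gamma=c^{-1}c'$ and $g(x)=\rho[\gamma_x]$, so that $\hat c'=\hat cg$. By the definition of $\Pi$, the function $g$ is smooth and $g^{-1}dg=\hat\rho\bar\beta^\gamma$. Thus \eqref{concat} becomes
\begin{equation}\label{gauge}
\hat\rho\bar\beta^{c'}=g^{-1}dg+\Ad(g^{-1})\hat\rho\bar\beta^c.
\end{equation}
Apply this first to families parametrized by open subsets of $M$, with $c_x(1)=x$. It makes $P$ a smooth principal bundle with a connection, whose form in the section $\hat c$ is $\hat\rho\bar\beta^c$. Applying it again, we see that for \emph{every} family,
\begin{equation}\label{pull}
x\mapsto\hat c_x\ \text{ pulls the connection form back to }\ \hat\rho\bar\beta^c .
\end{equation}
By Lemma \ref{mc}, the map $\fu M\to\ad P$ given by $\tau_c\xi\mapsto[\hat c,\hat\rho\xi]$ is parallel and carries $\Theta$ to the curvature of $P$. So the connection is parallel, and its curvature at the class $b_0$ of the constant path induces $\hat\rho$. The initial segments of a path form a family with $\beta=0$, so $\tau^P_cb_0=\hat c$. In particular $h(\gamma)=\rho[\gamma]$, and the representation attached to $P$ is $\rho$.
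\end{proof}

If $Z$ is discrete, the identity representation gives a principal $\Pi$-bundle $\pi:B\to M$ with $\ad B=\fu M$. Every parallel connection is associated to it.

\begin{proposition}\label{univ}
Let $M$ be simply connected. If $Z$ is discrete, then $B$ is simply connected. Conversely, let $P$ be a simply connected principal $K$-bundle with a parallel connection for which $\hat\rho$ is an isomorphism. Then $\rho:\Pi\to K$ is an isomorphism.
\end{proposition}

\begin{proof}
Here $\Pi=U/Z$. In both cases the structure group is connected and has $U$ as its universal cover. The boundary map from $\pi_2(M)$ to its fundamental group sends a loop of loops $\gamma_s$ to the loop $h(\gamma_s)$, which lifts to $w_s$. So the image of the boundary map is $Z$, and both claims follow from the homotopy sequence.
\end{proof}

\section{The Riemannian case}

From now on $M$ is Riemannian. We identify $\Lambda$ with $\so(M_p)$, and identify $\fu$ with $N^\perp$ as an $\fh$-module. The maps $R_c:\Lambda\to\fh\subset\Lambda$ are self-adjoint. The splitting $\fh=\bigoplus\fh_i$ holds without completeness \cite[IV.5]{KN}, and each $R_c$ is a sum of curvature tensors $R^i_c$ on the $V_i$. Accordingly $\fn=\bigoplus\fn_i$, and $V_i$ is symmetric exactly when $\fn_i=0$.

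The algebra $\fh$ acts on $\fu$ by skew maps, with image $\ad\fu$. Hence $\fu=\fz\oplus\fs$, where $\fz$ is the center and $\fs$ is compact semisimple. Since $N\subset\fh\Lambda$, the center $\fz$ is the space of all $\fh$-invariant elements of $\Lambda$.

\begin{lemma}\label{ss}
The subspace $\fs\subset\Lambda$ is the sum of those simple ideals of $\fh$ on which $R_c$ is a scalar independent of $c$. These scalars are nonzero.
\end{lemma}

\begin{proof}
Let $\fs'\subset\fh$ be the orthogonal complement of the kernel of the action on $\fu$. It is a semisimple ideal orthogonal to $\fn$. So $\pr_{\fs'}R_c$ is independent of $c$, and is equivariant by \eqref{equiv}. It maps onto $\fs'$ with kernel $N\oplus\fz$. Its adjoint $R_c|_{\fs'}$ is therefore an equivariant isomorphism onto $\fs$, and in particular $\fs\subset\fh$. A simple ideal occurs only once in the adjoint representation of $\fh$. Thus $\fs=\fs'$, and $R_c$ is a nonzero scalar on each of its simple ideals.

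Conversely, suppose that $R_c=\lambda$ on a simple ideal $\mathfrak j$ for all $c$. Then $\pr_{\mathfrak j}R_c=\lambda\pr_{\mathfrak j}$. It follows that $\fn\perp\mathfrak j$, so that $\pr_{\mathfrak j}(\fn\Lambda)=[\fn,\mathfrak j]=0$. Also $\pr_{\mathfrak j}(R(a)a)=\lambda[\pr_{\mathfrak j}a,\pr_{\mathfrak j}a]=0$. Hence $\mathfrak j$ is orthogonal to $N\oplus\fz$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{algebra}]
By the lemma, $\fu$ is the sum of the central ideal $\Lambda^2V_0$ and the ideals $\fu_i=\so(V_i)^{\fh}\oplus(\fs\cap\fh_i)$.

Suppose that $\fn_i=0$. Then $R^i$ is equivariant, so all simple ideals of $\fh_i$ lie in $\fs$. Moreover $R^i$ is the curvature tensor of an irreducible symmetric space. By \cite[Theorem 4.1]{GSW}, its kernel $\fh_i^\perp\subset\so(V_i)$ is spanned by $[\fh_i,\fh_i^\perp]$, and so has no invariant vectors. Thus $\so(V_i)^\fh$ is the center of $\fh_i$, and $R$ is a Lie algebra isomorphism $\fu_i\to\fh_i$.

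Suppose that $\fn_i\ne0$. We claim that $\fn_i$ acts irreducibly on $V_i$. Its fixed space is $\fh$-invariant, hence zero. Let $V_i=W\oplus W^\perp$ be an $\fn_i$-invariant splitting. The tensors $T=R^i_c-R^i$ have the symmetries of a curvature tensor, and their values span $\fn_i$. Pair symmetry gives $T(W\wedge W^\perp)=0$. The Bianchi identity then gives $T(\Lambda^2W)\subset\so(W)$, and likewise for $W^\perp$. So $W=\mathfrak aV_i$, where $\mathfrak a=\fn_i\cap\so(W)$. Now $\mathfrak a$ is an ideal of $\fn_i$, hence of the compact algebra $\fh$. Thus $W$ is $\fh$-invariant, which proves the claim.

Being orthogonal to $\fn\Lambda$, the space $\fu_i$ commutes with $\fn_i$. By Schur's lemma it lies in the imaginary part of an algebra $\R$, $\mathbb C$ or $\mathbb H$ of endomorphisms of $V_i$. If $\fs\cap\fh_i\neq0$, then $\fu_i=\operatorname{Im}\mathbb H$ is an ideal of $\fh_i$ on which the curvature operator is a nonzero constant. The existence of such an ideal characterizes quaternion-K\"ahler geometry with nonzero scalar curvature \cite[Chapter 14]{Be}, and conversely such an ideal lies in $\fs$ by Lemma \ref{ss}. If $\fs\cap\fh_i=0$, then $\fu_i=\so(V_i)^\fh$ is central. Its dimension is $3$ in the hyperk\"ahler case, $1$ in the remaining K\"ahler case, and $0$ otherwise.
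\end{proof}

When $M$ is simply connected, $\fz^*$ is the space of parallel two-forms. Integration defines a map $H_2(M;\Z)=\pi_2(M)\to\fz$, whose image we call $\Per$.

\begin{lemma}\label{per}
For simply connected $M$, the group $\Pi$ is a compact Lie group if and only if $\Per$ is a lattice in $\fz$.
\end{lemma}

\begin{proof}
We have $U=\fz\times S$, where $S$ is compact with finite center. By the definition of $w$, the central subgroup $Z$ projects onto $\Per$. So $Z$ is discrete and cocompact exactly when $\Per$ is.
\end{proof}

\section{Local properties of almost parallel connections}

Let $E$ be a Riemannian or Hermitian bundle with a metric connection. Put $\eps=\|\nabla R^E\|$ and $f=R^E_p$. We write $O(\eps)$ for a quantity of norm at most $C\eps$, where $C$ may depend on $M$ and on auxiliary choices made independently of $E$, but not on $E$ or its rank. We assume that $\eps$ is smaller than finitely many positive constants of the same kind.

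For paths of bounded length we have
\begin{equation}\label{transport}
\tau_c^Ef(a)(\tau_c^E)^{-1}=R^E(\tau_ca)+O(\eps|a|).
\end{equation}
Hence, on compact parts of a fixed family, \eqref{var} gives
\begin{equation}\label{avar}
(\tau^E_c)^{-1}\nabla_v\tau^E_c=f(\beta^c(v))+O(\eps|v|).
\end{equation}
We will also use the following comparison. If $g_s,h_s$ are paths of isometries with $g_0=h_0$, then differentiating $g_sh_s^{-1}$ shows that
\begin{equation}\label{duhamel}
\|g_s-h_s\|\le|s|\,\sup\|g^{-1}\partial_sg-h^{-1}\partial_sh\|.
\end{equation}
This holds however large the two logarithmic derivatives are.

Since $f$ may be very large, we need families in which $\beta$ is prescribed exactly. Call a loop \emph{thin} if it is a product of loops $c^{-1}c$. Thin loops have trivial holonomy in every bundle.

\begin{lemma}\label{control}
There is a family of loops whose form $\beta$ maps onto $\Lambda$ at a thin loop. Given $a\in\Lambda$ and $X\in\fn$, there is a family of loops $(\gamma_s)_{|s|\le s_0}$ with $\gamma_0$ thin, such that
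\[
\beta^\gamma(\partial_s)=a\ \text{ for all }s,\qquad \partial_s\tau_{\gamma_s}|_{s=0}=R(a)+X .
\]
\end{lemma}

\begin{proof}
Consider the pairs $(\beta^\gamma(\partial_s),\partial_s\tau_{\gamma_s})|_{s=0}$ arising from families with $\gamma_0$ thin. Multiplying families adds the pairs, and rescaling $s$ scales them. So they form a linear subspace $\mathcal L\subset\Lambda\oplus\fh$.

Let $c$ be a path from $p$, and let $x,y\in M_p$. Extend $c$ to a path $c'$ that moves back and forth on a short geodesic, passing through $c(1)$ at some time $t_0$ with velocity $\tau_cx$. Vary the first half of $c'^{-1}c'$ by the field $\psi(t)\tau_ty$, where $\psi$ is a bump function of integral one. As $\psi$ concentrates at $t_0$, the resulting pair tends to $(x\wedge y,R_c(x\wedge y))$, by \eqref{var}. Since $\mathcal L$ is closed, it contains all the pairs $(a,R_c(a))$, and therefore all the pairs $(a,R(a)+X)$.

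Take one family realizing $(a,R(a)+X)$, and others realizing $(a_j,R(a_j))$ for a basis $a_j$ of $\Lambda$. Multiply them, giving each its own parameter. The form $\beta$ of the product is onto $\Lambda$ near the origin. So near the origin there is a vector field $v$ with $\beta(v)\equiv a$, whose value at the origin is the first coordinate vector. Restrict the family to its integral curve.
\end{proof}

For such a family, \eqref{avar} and \eqref{duhamel} give
\begin{equation}\label{oneparam}
\tau^E_{\gamma_s}=e^{sf(a)}+O(\eps).
\end{equation}

\begin{proposition}\label{poincare}
$f|_N=O(\eps)$.
\end{proposition}

\begin{proof}
We first treat $N_1=\fn\Lambda$. Put $m_1=\|f|_{N_1}\|$. Since $\fn$ acts by skew maps, $\fn N_1=N_1$. Consider the vectors $\tau_\gamma b-b$, where $b\in N_1$ and $\gamma$ belongs to one of the families of Lemma \ref{control} with $a=0$. Their span contains $Xb$ for all $X\in\fn$, so it is $N_1$. Fix a basis of $N_1$ consisting of such vectors. For each of them $\tau^E_\gamma=1+O(\eps)$ by \eqref{oneparam}, and \eqref{transport} gives
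\[
f(\tau_\gamma b-b)=\tau^E_\gamma f(b)(\tau^E_\gamma)^{-1}-f(b)+O(\eps)=O(\eps(1+m_1)).
\]
So $m_1\le C\eps(1+m_1)$, and $m_1=O(\eps)$.

Now put $m=\|f|_N\|$, and fix a unit vector $b\in N$ and a contractible loop $\sigma$. By \eqref{equiv}, $R(Xa)\equiv[X,R(a)]$ modulo $\fn$ for all $X\in\fh$. Applying this to the generators of $N$ gives $R(N)\subset\fn$. Let $\gamma_s$ be a family as in Lemma \ref{control} with $\beta(\partial_s)=b$. By \eqref{var},
\[
\tau_{\gamma_s}^{-1}\partial_s\tau_{\gamma_s}\in R(b)+\fn=\fn,
\]
so $\tau_{\gamma_s}$ acts trivially on $\Lambda/N_1$. Put $u_s=\tau^E_{\gamma_s}$. The first step and \eqref{transport} yield
\[
u_sf(a)u_s^{-1}=f(a)+O(\eps|a|),\qquad a\in\Lambda .
\]
Let $g_r$, $0\le r\le 1$, be the holonomy of $E$ along a fixed homotopy from the constant loop to $\sigma$. By the last estimate and \eqref{avar}, the logarithmic derivatives in $r$ of $g_r$ and $u_sg_ru_s^{-1}$ differ by $O(\eps)$. So $g_1=\tau^E_\sigma$ commutes with $u_s$ up to $O(\eps)$. Using \eqref{transport}, \eqref{duhamel} and \eqref{oneparam}, we obtain
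\[
e^{sf(\tau_\sigma b)}=g_1e^{sf(b)}g_1^{-1}+O(\eps)=e^{sf(b)}+O(\eps),\qquad|s|\le s_0 .
\]
Take $s=\min(s_0,\frac14)/(1+m)$. Both exponents then have norm at most $\frac14$, and in that range the power series gives $\|A-A'\|\le2\|e^A-e^{A'}\|$. Hence
\[
f(\tau_\sigma b-b)=O(\eps(1+m)).
\]
As $N$ has no $\fh$-invariant vectors, it has a basis of vectors of the form $\tau_\sigma b-b$. Thus $m\le C\eps(1+m)$, and $m=O(\eps)$.
\end{proof}

For an invertible map $A$ between inner product spaces, let $\langle A\rangle=A(A^*A)^{-1/2}$ be its isometric part. For a bundle map $A:E'\to E$, put $\mathcal RA=R^EA-AR^{E'}$. The third part of the next lemma is due to Grove, Karcher and Ruh \cite{GKR} and to Kazhdan \cite{Ka}. We include the argument to make clear that it applies over both $\R$ and $\mathbb C$.

\begin{lemma}\label{polar}
The following hold with absolute constants.
\begin{enumerate}
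\item If $A$ is an average of isometries at mutual distance at most $\eta\le1$, then $\|1-A^*A\|\le\eta^2/2$ and $\|\langle A\rangle-A\|\le\eta^2$.
\item If $A$ is a bundle map with $\|1-A^*A\|\le\frac12$, then $\|\nabla\langle A\rangle\|\le C\|\nabla A\|$ and $\|\mathcal R\langle A\rangle\|\le C\|\mathcal RA\|$.
\item Let $\lambda$ be a continuous map from a compact group to an orthogonal or unitary group, with $\|\lambda(gh)-\lambda(g)\lambda(h)\|\le\eta$ for all $g,h$. If $\eta$ is small, then $\lambda$ is within $C\eta$ of a continuous homomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
If $A=\int A_k\,dk$, then $1-A^*A=\frac12\iint(A_k-A_l)^*(A_k-A_l)\,dk\,dl$. This gives (1). For (2), expand $(A^*A)^{-1/2}$ in powers of $1-A^*A$, and note that $\nabla$ and $\mathcal R$ are derivations that commute with taking adjoints.

For (3), put $A_k(h)=\lambda(hk)\lambda(k)^{-1}$, and let $A(h)$ be its Haar average over $k$. Since $A_k(gh)=A_{hk}(g)A_k(h)$,
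\[
A(gh)-A(g)A(h)=\int\bigl(A_{hk}(g)-A(g)\bigr)\bigl(A_k(h)-A(h)\bigr)\,dk,
\]
which has norm at most $4\eta^2$. By (1), the map $h\mapsto\langle A(h)\rangle$ is within $\eta+4\eta^2$ of $\lambda$ and has defect at most $16\eta^2$. Now iterate.
\end{proof}

We write $W(x,r)$ for the ball of radius $r$ about $x\in M$.

\begin{proposition}\label{local}
Let $M$ be complete and simply connected, and suppose that $\Pi$ is a compact Lie group.
\begin{enumerate}
\item There is a number $\ell$ such that every element of $\Pi$ is $[\gamma]$ for a loop $\gamma$ of length at most $\ell$.
\item Fix $r>0$. If $\eps$ is small, there are a bundle $E'$ over $M$ with parallel metric connection and an isometry $u:E'\to E$ over $W(p,r)$, such that $\nabla u$ and $\mathcal Ru$ are $O(\eps)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For the first family in Lemma \ref{control}, the map $x\mapsto[\gamma_x]$ has logarithmic derivative $\bar\beta$. It is therefore a submersion onto a neighborhood of $1\in\Pi$. Since $\Pi$ is compact and connected, (1) follows. A local section of this submersion also shows that near each point of $B$ there is a family $c_b$, parametrized by $b\in B$, with $\hat c_b=b$.

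Give $B$ a $\Pi$-invariant connection metric. The vertical part of $v\in TB$ is an element $\theta(v)$ of $\ad B=\fu M\subset\Lambda^2TM$. Define a $\Pi$-invariant metric connection on $\pi^*E$ by
\[
D_v=\nabla_v-R^E(\theta(v)).
\]
By a \emph{frame} we mean a smooth field of isometries $e(b):E_p\to E_{\pi(b)}$. Each family $c_b$ gives a local frame $e(b)=\tau^E_{c_b}$. By \eqref{pull} we have $\theta(v)=\tau_{c_b}\bar\beta^c(v)$. So \eqref{avar}, Proposition \ref{poincare} and \eqref{transport} give
\[
\nabla_ve=e\,f(\bar\beta^c(v))+O(\eps)=R^E(\theta(v))\,e+O(\eps),
\]
that is, $De=O(\eps)$.

It follows that a fixed small loop in $B$ has $D$-holonomy $1+O(\eps)$. By Proposition \ref{univ}, $B$ is simply connected. Subdividing a contraction, we get the same estimate for any fixed loop. Cover the compact closure of $B_r=\pi^{-1}W(p,r)$ by finitely many small convex balls carrying frames $e_j$ as above. Join their centers to $b_0$ by fixed paths. Multiply each $e_j$ on the right by a constant isometry so that, at the center, it is the $D$-translate of the identity of $E_p$ from $b_0$. The holonomy estimate gives $e_i-e_j=O(\eps)$ at a chosen point of each nonempty overlap, and hence on the whole overlap. Combine the $e_j$ with a fixed partition of unity and take the isometric part. By Lemma \ref{polar}, we get a frame $e$ on $B_r$ with $De=O(\eps)$.

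We next make this frame equivariant. For $h\in\Pi$, the frame $b\mapsto e(bh)$ satisfies the same estimate. Points of $B_r$ are joined to $b_0$ by paths in $B_r$ of bounded length. Therefore
\[
e(bh)=e(b)\lambda(h)+O(\eps),\qquad\text{where }\lambda(h)=e(b_0)^{-1}e(b_0h),
\]
uniformly in $b$ and $h$. Taking $b=b_0g$ gives $\lambda(gh)=\lambda(g)\lambda(h)+O(\eps)$. By Lemma \ref{polar}(3), $\lambda=\rho+O(\eps)$ for a representation $\rho$ of $\Pi$ on $E_p$. The frame
\[
e'(b)=\Bigl\langle\int_\Pi e(bh)\rho(h)^{-1}dh\Bigr\rangle
\]
satisfies $e'(bh)=e'(b)\rho(h)$ and $De'=O(\eps)$. It defines an isometry $u$ from $E'=B\times_\rho E_p$ to $E$ over $W(p,r)$. The horizontal part of $De'$ is $\nabla u$. Its vertical part is $-\mathcal Ru$ restricted to $\fu M$. On the orthogonal complement of $\fu M$, the curvature $R^{E'}$ vanishes, and $R^E=O(\eps)$ by Proposition \ref{poincare} and \eqref{transport}.
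\end{proof}

\section{The stability condition}

In this section $M$ is the universal cover of a closed manifold $M/\Gamma$. Choose a compactly supported smooth function $\chi\ge0$ whose translates $\chi_g=\chi\circ g^{-1}$, $g\in\Gamma$, form a partition of unity. Choose a finite symmetric generating set of $\Gamma$ containing all $g\neq 1$ for which the supports of $\chi$ and $\chi_g$ meet. Let $d$ be the word metric, and put $|g|=d(1,g)$.

Hyperbolicity of $\Gamma$ means that there is an integer $\delta\ge1$ with the following property \cite[III.H.1]{BH}. On geodesics from $1$ to $g$ and from $1$ to $h$, the points at distance $t$ from $1$ are within $\delta$ of each other whenever
\begin{equation}\label{hyp}
t\le\tfrac12\bigl(|g|+|h|-d(g,h)\bigr).
\end{equation}
The next lemma is a noncommutative version of the averaging used by Mineyev \cite{Mi1}.

\begin{lemma}\label{glue}
Let $\Gamma$ be hyperbolic, and let $(E_g)_{g\in\Gamma}$ be bundles over $M$ with metric connections. Suppose that for $d(g,h)\le4\delta$ we are given parallel isometries $t_{gh}:E_h\to E_g$, with $t_{gg}=1$, such that $\|t_{gh}t_{hk}-t_{gk}\|\le\kappa$ whenever all three are defined. If $\kappa$ is small, there are parallel isometries $s_g:E_1\to E_g$ with
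\[
\|s_g-t_{gh}s_h\|\le C\kappa\qquad\text{for }d(g,h)=1 .
\]
The constants depend only on the Cayley graph.
\end{lemma}

\begin{proof}
Let $\nu$ be the number of elements in a ball of radius $\delta$, and assume $32\nu^2\kappa\le1$. Choose a geodesic from $1$ to each $g$. Say that $g$ has \emph{level} $m$ if $|g|=2\delta m$. If $m\ge1$, let $g'$ be the point of level $m-1$ on its geodesic, and let $Y_g$ be the set of points of level $m-1$ within $\delta$ of $g'$. Starting from $s_1=1$, define
\[
s_g=\langle A_g\rangle,\qquad A_g=\frac1{\#Y_g}\sum_{y\in Y_g}t_{gy}s_y .
\]
We show by induction that $s_g$ is defined, and that
\begin{equation}\label{level}
\|s_g-t_{gh}s_h\|\le3\nu\kappa\qquad\text{if $g,h$ have level $m$ and }d(g,h)\le3\delta .
\end{equation}
This is trivial for $m=0$. For $m\ge1$, \eqref{hyp} gives $d(g',h')\le\delta$. Thus $g'\in Y_g\cap Y_h$, and $Y_g\cup Y_h$ has diameter at most $3\delta$ and lies within $4\delta$ of $g$. By induction, the isometries $t_{gy}s_y$ with $y\in Y_g\cup Y_h$ are at mutual distance at most $\eta=(3\nu+1)\kappa$. In particular $A_g$ is invertible. Up to an error $\kappa$, the map $t_{gh}A_h$ is the average of these isometries over $Y_h$. The averages over $Y_g$ and $Y_h$ both give $g'$ weight at least $1/\nu$. Hence, by Lemma \ref{polar}(1),
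\[
\|s_g-t_{gh}s_h\|\le(1-1/\nu)\eta+\kappa+2\eta^2\le(3\nu-1)\kappa+32\nu^2\kappa^2\le3\nu\kappa .
\]
This proves \eqref{level}. It also shows that $\|s_g-t_{gy}s_y\|\le2\eta$ for $y\in Y_g$.

For arbitrary $g$, let $g^*$ be the last point on its geodesic whose length is a multiple of $2\delta$, and put $s_g=t_{gg^*}s_{g^*}$. Let $d(g,h)=1$. If $g^*$ and $h^*$ have the same level, then either they are $g$ and $h$, or \eqref{hyp} applies to them. In both cases $d(g^*,h^*)\le\delta$, and \eqref{level} gives the claim. Otherwise, after possibly interchanging $g$ and $h$, we have $g=g^*$ and $|h|=|g|-1$. Then $h^*\in Y_g$ by \eqref{hyp}, and the claim follows from the last estimate of the preceding paragraph.
\end{proof}

\begin{theorem}\label{suff}
If $\Gamma$ is hyperbolic and $\Pi$ is a compact Lie group, then $M$ is stable.
\end{theorem}

\begin{proof}
Choose $r>\ell$ so that $W(p,r)$ contains the support of $\chi$ and the points $gp$ with $|g|\le4\delta$. Apply Proposition \ref{local} to each pullback $g^*E$. We get bundles $E_g$ over $M$ with parallel connections, and isometries $u_g:E_g\to E$ over $W(gp,2r)$. The quantities $\nabla u_g$ and $\mathcal Ru_g$ are $O(\eps)$, uniformly in $g$.

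For $d(g,h)\le4\delta$, the section $u_g^{-1}u_h$ of $\Hom(E_h,E_g)$ is defined on $W(gp,r)$, and its derivative is $O(\eps)$. The connection on $\Hom(E_h,E_g)$ is parallel. By Theorem \ref{class} and Proposition \ref{local}(1), applied to its pullback under $g$, its holonomy group at $gp$ is compact and is exhausted by loops of length at most $\ell$. So the holonomy orbit of $u_g^{-1}u_h(gp)$ has diameter $O(\eps)$. The isometric part of the average of this orbit is invariant, and extends to a parallel isometry $t_{gh}:E_h\to E_g$ over $M$. Then
\[
u_gt_{gh}=u_h+O(\eps)\quad\text{on }W(gp,r).
\]
Evaluating three such relations at $gp$ gives $t_{gh}t_{hk}=t_{gk}+O(\eps)$.

Let $s_g$ be given by Lemma \ref{glue}. The isometries $u_gs_g:E_1\to E$ agree up to $O(\eps)$ where the supports of the $\chi_g$ overlap. So $A=\sum\chi_gu_gs_g$ has $\nabla A=O(\eps)$ and $\mathcal RA=O(\eps)$ on all of $M$. By Lemma \ref{polar}, the same is true of the isometry $\langle A\rangle$. Let $\nabla'$ be the connection of $E_1$, carried to $E$ by $\langle A\rangle$.
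\end{proof}

The converse uses only complex line bundles, or equivalently oriented plane bundles. Its first step is in the spirit of the cohomological characterizations of hyperbolicity by Gersten and Mineyev; see \cite{Mi2}. We quote two results.

\begin{itemize}
\item A connected graph that is not hyperbolic contains arbitrarily long cycles that are $18$-bi-Lipschitz embedded \cite[Proposition 5.1]{HM}.
\item If $\Gamma$ is hyperbolic, every class in $H^2(\Gamma;\R)$ is represented by a bounded cocycle \cite{Mi1}.
\end{itemize}

\begin{theorem}\label{nec}
If $M$ is stable, then $\Gamma$ is hyperbolic and $\Pi$ is a compact Lie group.
\end{theorem}

\begin{proof}
Let $\alpha$ be a real one-form with $\nabla d\alpha$ bounded. Apply stability to the connection $d+it\alpha$ for small $t>0$, and divide by $t$. This gives a one-form $\alpha'$ such that
\begin{equation}\label{linear}
\nabla d\alpha'=0,\qquad\|\alpha-\alpha'\|+\|d\alpha-d\alpha'\|\le C\|\nabla d\alpha\| .
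\end{equation}
Note also that if $\phi$ is a Lipschitz function on $\Gamma$, then the first and second derivatives of $\tilde\phi=\sum\phi(g)\chi_g$ are bounded in terms of the Lipschitz constant.

\smallskip
\emph{The group $\Gamma$ is hyperbolic.} Suppose not, and let $g_1,\dots,g_L$ be a long $18$-bi-Lipschitz cycle. Put $\phi(g_j)=Le^{2\pi ij/L}$, and put $\phi=0$ at distance at least $L$ from the cycle. Extend the real and imaginary parts to $36\pi$-Lipschitz functions on $\Gamma$. Write $\tilde\phi=x+iy$ and $\alpha_0=x\,dy$. Then $\alpha_0$ has compact support, and $\|\nabla d\alpha_0\|$ is bounded independently of $L$. Let $\gamma:[0,L]\to M$ be a closed broken geodesic through the points $g_jp$, made of minimizing segments. The curve $\tilde\phi\circ\gamma$ has bounded speed and stays at bounded distance from $Le^{2\pi it/L}$. Therefore
\[
\int_\gamma\alpha_0=\pi L^2+O(L).
\]
As $\Gamma$ is infinite, we can choose $1+\dim\fz$ elements $h_j\in\Gamma$ that move $\gamma\cup\operatorname{supp}\alpha_0$ to disjoint sets. Each loop $h_j\gamma$ defines a linear functional $d\alpha'\mapsto\int_{h_j\gamma}\alpha'$ on the exact parallel two-forms. These functionals satisfy a linear relation with coefficients $t_j$, where $\sum|t_j|=1$. Apply \eqref{linear} to $\alpha=\sum\operatorname{sign}(t_j)\,h_{j*}\alpha_0$. We obtain
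\[
\pi L^2+O(L)=\sum t_j\int_{h_j\gamma}(\alpha-\alpha')=O(L),
\]
which is false for large $L$.

\smallskip
\emph{We may assume that $\Gamma$ fixes every parallel two-form.} By hyperbolicity $M$ has no $\R^2$ factor, so parallel two-forms are sums of parallel forms on the irreducible nonflat de Rham factors. A subgroup of finite index preserves each factor and acts cocompactly on it. On a K\"ahler factor that is not hyperk\"ahler, it preserves the K\"ahler form up to sign. A hyperk\"ahler factor is compact: otherwise it would contain a line and, being Ricci-flat, would split \cite{CG}. Its isometry group therefore acts on its cohomology, and so on its parallel forms, through a finite group. We replace $\Gamma$ by a suitable subgroup of finite index, and choose $\chi$ and the generators anew.

\smallskip
\emph{No nonzero parallel two-form $\omega$ is exact.} Suppose that $\omega=d\alpha\neq0$. Then $M$ is noncompact, since $\omega$ is harmonic. We first construct a bounded primitive, as in \cite{Gr}. Write $g_*\alpha-\alpha=d\psi_g$. The functions $\zeta(g,h)=\psi_{gh}-\psi_g-g_*\psi_h$ are constant and form a real two-cocycle of $\Gamma$. After adding constants to the $\psi_g$, we may assume that $\zeta$ is bounded. The form $\vartheta=\alpha+d\sum\chi_h\psi_h$ is a primitive of $\omega$, and
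\[
g^*\vartheta=\alpha+d\sum_h\chi_h\bigl(\psi_h+\zeta(g,h)\bigr),\qquad g\in\Gamma .
\]
Restricting this identity to the support of $\chi$, we see that $\vartheta$ and $\nabla\vartheta$ are bounded on $M$. Now take $\phi(g)=|g|$. The form
\[
d(\tilde\phi\vartheta)=\tilde\phi\,\omega+d\tilde\phi\wedge\vartheta
\]
is unbounded and has bounded covariant derivative. This contradicts \eqref{linear}.

\smallskip
\emph{The group $\Per$ is a lattice.} By the last step it spans $\fz$. Let $A$ be the image of $H_2(M;\Z)$ in $H_2(M/\Gamma;\R)$, a discrete subgroup. Put $Q=\Hom(A,\R)$, which contains the lattice $Q_\Z=\Hom(A,\Z)$. Each element of $Q$ is given by integrating a closed two-form on $M/\Gamma$, and we can choose this form to depend linearly on the element. By the last two steps, integration embeds $\fz^*$ in $Q$. If $\fz^*$ is spanned by elements of $Q_\Z$, then $\Per$ is discrete, as required.

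Otherwise the image of $Q_\Z$ in $Q/\fz^*$ has rank greater than $\dim Q/\fz^*$, and so is not discrete. There are then elements of $Q_\Z\setminus\fz^*$ arbitrarily close to $\fz^*$. Such an element is represented on $M$ by a form $\omega+\eta$ with integral periods, where $\omega$ is parallel and $\|\nabla\eta\|$ is as small as we like. There is a Hermitian line bundle with curvature $2\pi i(\omega+\eta)$. It has no parallel metric connection, because no parallel form has the same periods. This contradicts stability. So $\Per$ is a lattice, and Lemma \ref{per} finishes the proof.
\end{proof}

Theorems \ref{class}, \ref{suff} and \ref{nec} together give the Main Theorem.

\section{Examples and applications}

\subsection*{A. Symmetric spaces}
Let $M=\R^n\times G/H$. The canonical connection on $\mathcal N_n\times G\to M$ is parallel. Its curvature $x\wedge y\mapsto-[x,y]$ maps onto $\Lambda^2\R^n\oplus\fh$, which has the same dimension as $\fu$ by Theorem \ref{algebra}. The total space is simply connected, so Proposition \ref{univ} identifies it with $B$. This proves Corollary \ref{cor1}.

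By Borel's theorem \cite{Bo}, $M$ covers a closed manifold. Write $M=M_c\times X$, with $M_c$ compact and $X$ of nonpositive curvature. The deck group is hyperbolic exactly when $X$ has rank at most one. In that case $n\le1$, so $\Pi=H$. The factor of $H$ belonging to $M_c$ is compact. The factor belonging to $X$ is trivial for a point or a line. For the real (of dimension $m\ge3$), complex, quaternionic and Cayley hyperbolic spaces it is
\[
Spin(m),\qquad\R\times SU(m),\qquad Sp(m)\times Sp(1),\qquad Spin(9),
\]
respectively. Only the second is noncompact, and it includes the hyperbolic plane as the case $m=1$. This proves Corollary \ref{cor2}.

For example, for $m\ge2$ there is a number $\eps_0(m)>0$ such that a vector bundle over the round $S^m$ that does not come from a representation of $Spin(m)$ has $\|\nabla R^E\|>\eps_0(m)$ for every metric connection, whatever its rank.

\subsection*{B. Closed simply connected manifolds}
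Here $\Gamma$ is trivial, and parallel forms inject into cohomology. By Lemma \ref{per}, $M$ is stable if and only if its parallel two-forms span a rational subspace of $H^2(M;\R)$. This holds whenever $M$ has no K\"ahler factor. An irreducible K\"ahler metric that is not hyperk\"ahler is stable exactly when it is a multiple of a Hodge metric.

\subsection*{C. Generic holonomy}
Let $M$ have dimension $m\ge3$ and restricted holonomy $SO(m)$. Assume that it does not have constant curvature and, if $m=4$, that it is not Einstein. Then $\fu=0$ and $\Pi=\pi_1(M)$, so every parallel connection is flat. If in addition $M$ is the universal cover of a closed manifold with hyperbolic fundamental group, then every metric connection with $\|\nabla R^E\|\le\eps_0$ has a global orthonormal frame whose connection form is bounded by $C\|\nabla R^E\|$.

\subsection*{D. The order of the estimate}
The linear order in \eqref{stable} cannot be improved on any manifold of dimension at least two. Take a one-form $\alpha$ supported in a small ball, with $d\alpha\ne0$. The curvature of $d+it\alpha$ has covariant derivative of norm $|t|\,\|\nabla d\alpha\|$. Since parallel forms have constant norm, it is at distance at least $|t|\,\|d\alpha\|/2$ from each of them.

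\end{document}
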